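\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{defn}[thm]{Definition}
\def\eps{\varepsilon}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\one{\mathbf{1}}

\title{Sharp counts of independent transversals in multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{independent transversal} of a multipartite graph consists of pairwise nonadjacent vertices, one from every part. Let $f_r(n,t)$ be the least number of independent transversals in an $r$-partite graph with parts of size $n$ whose maximum degree is at least $t$ below the existence threshold. For even $r$, Tang and Zhao proved that $f_r(n,t)=\Theta(tn^{r-1})$, with bounds that differ by a factor of order $r$, and of order $r^2$ when $t=1$. We give an asymptotic formula for $f_r(n,t)$ for every even $r\ge4$ and all $1\le t=o(n)$. Its leading coefficient is the value of an optimization problem on binary trees, and we determine this value up to an absolute constant factor.

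For $r\in\{4,6,8,10,12\}$ and $1\le t\le\eps n$ we also find $f_r(n,t)$ exactly, in closed form. For these $r$ and large $n$, this answers a question asked by Erd\H{o}s in 1972.
\end{abstract}

\section{Introduction}
Let $\mathcal G_r(n)$ be the family of $r$-partite graphs with parts $V_1,\dots,V_r$ of size $n$. An \emph{independent transversal} (IT) of such a graph is a set of $r$ pairwise nonadjacent vertices, one in each part. Write $\Delta_r(n)$ for the least maximum degree of a graph in $\mathcal G_r(n)$ with no IT. Its study goes back to Erd\H{o}s \cite{E72} and to Bollob\'as, Erd\H{o}s and Szemer\'edi \cite{BES}. Its value was found by Szab\'o and Tardos and by Haxell and Szab\'o.

\begin{thm}[\cite{HS,ST}]
If $r\ge2$ is even, then $\Delta_r(n)=\Delta_{r+1}(n)=\lceil \frac{rn}{2r-2}\rceil$.
\end{thm}

Erd\H{o}s \cite{E72} also asked how many ITs there must be once the maximum degree is below this threshold. Let $f_r(n,t)$ be the minimum number of ITs in a graph $G\in\mathcal G_r(n)$ with $\Delta(G)\le\Delta_r(n)-t$. It was shown in \cite{BES} that $f_3(n,1)=4$ for $n\ge4$, and Jin \cite{Jin} proved $\frac1{324}n^3\le f_4(n,1)\le\frac89(n+1)^3$ for $n\ge9$. Tang and Zhao found the order of magnitude for all even $r$, proving a conjecture from \cite{HS}.

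\begin{thm}[\cite{TZ}]\label{thm:TZ}
Let $r\ge4$ be even. If $n$ is large, $t\ge1$ and $t/n$ is small, then
\[
\frac{(t-1)(2r-2)+1}{4}\left(\frac{rn}{2r-2}\right)^{r-1}\le f_r(n,t)\le r^2t\left(\frac{rn}{2r-2}\right)^{r-1}.
\]
\end{thm}

In this paper we close the gap between these bounds. Throughout, $r\ge4$ is even and
\[
h=r/2,\qquad \Delta=\Delta_r(n)-t,\qquad s=hn-(r-1)\Delta .
\]
The integer $s$ satisfies $(r-1)(t-1)<s\le(r-1)t$. It depends only on $t$ and on $n$ modulo $r-1$. In Definition~\ref{def:pert} we define constants $\gamma_r(s)$ by an optimization problem that does not involve $n$.

\begin{thm}\label{thm:asym}
For every even $r\ge4$ and all $1\le t=o(n)$,
\[
f_r(n,t)=(1+o(1))\,\gamma_r(s)\,\Delta^{r-1}.
\]
Moreover, as $s\to\infty$, the ratio $\gamma_r(s)/s$ tends to an algebraic number $c_r$ that is computable from $r$.
\end{thm}

Tang and Zhao remark that their factor $\frac14$ can be raised to $\frac12-o(1)$. In our notation their results thus give $1\le c_r\le r^2/(r-1)$. We show that the true growth in $r$ is linear, for every $s$.

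\begin{thm}\label{thm:linear}
For every even $r\ge4$ and every $s\ge1$,
\[
\max\{1,\,10^{-9}r\}\le\frac{\gamma_r(s)}{s}\le\frac r8+4 .
\]
\end{thm}

Hence, when $t/n$ is small in terms of $r$, the ratio of $f_r(n,t)$ to $rs\Delta^{r-1}$ lies between two positive absolute constants. We have not tried to optimize them.

For $r\le12$ we remove the error term altogether. Let $k=\lfloor h/2\rfloor$ and $l=\lceil h/2\rceil$, and put
\[
\zeta_m=\zeta_m(d)=1+d\sum_{j=1}^{m-1}j(1-d)^j,\qquad
g_r(d)=2(1-ld)\,\zeta_k\zeta_l+(l-k)d\,\zeta_l^2 .
\]

\begin{thm}\label{thm:exact}
There is $\eps>0$ such that for $r\in\{4,6,8,10,12\}$ and $1\le t\le\eps n$,
\[
f_r(n,t)=g_r(2-n/\Delta)\,s\,\Delta^{r-1}.
\]
In particular, $f_4(n,t)=2(2n-3\Delta)(n-\Delta)\Delta^2$ in this range, and
\[
c_4=1,\qquad c_6=\frac{319}{243},\qquad c_8=\frac{361}{256},\qquad c_{10}=\frac{133989}{78125},\qquad c_{12}=\frac{1369}{729}.
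\]
\end{thm}

For example, $f_4(n,1)/n^3$ tends to $\frac89$, $\frac{16}{27}$ and $\frac8{27}$ along $n\equiv0,1,2\pmod 3$, respectively. Some restriction on $r$ is necessary in Theorem~\ref{thm:exact}, because the formula is false for $r=32$ (see Section~\ref{sec:cr}).

\medskip
Our proofs start from a stability lemma of \cite{TZ}, which rests on the structure theory of \cite{HS}. It says that a graph with few ITs is close to a union of $r-1$ complete bipartite graphs. Haxell and Wdowinski \cite{HW} showed that such unions are built recursively, and we record the recursion by binary trees. All these unions are equally good for the existence problem, but they acquire different numbers of ITs when their maximum degree is lowered. Theorem~\ref{thm:asym} follows by identifying the modifications that matter to first order. For the other two theorems we bound the cost of all modifications at once by weighting the vertices. The weights come from a random matching in Theorem~\ref{thm:linear}, and from a sharp inequality for subtrees in Theorem~\ref{thm:exact}.

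\medskip
Two recent papers treat neighboring questions. Fang and Xu \cite{FX} proved that $f_3(n,t)=(1+\sqrt5)t^3+O(t^2)$ when $n\ge10t$. Cames van Batenburg, Haxell, Kang and Wdowinski \cite{CHKW} gave a lower bound, exponential in the number of parts, for parts of size at least twice the maximum degree.

\subsection{Notation}
In a \emph{binary tree} every node is a leaf or has exactly two children. We write $\kappa<\nu$ if $\kappa$ is a proper descendant of $\nu$. For a node $\nu$, let $\bar\nu$ be its sibling, $L_\nu$ the set of leaves $q\le\nu$, and $h_\nu=|L_\nu|$. We use $|X|$ for cardinality and $\|X\|$ for measure, and all sets are measurable. We write $\deg(u,R)$ for the number of neighbors of $u$ in $R$, and $x^+=\max\{x,0\}$. In asymptotic statements $r$ is fixed.

\subsection{Organization of the paper}
Section~\ref{sec:cons} defines $\gamma_r(s)$ and contains the constructions for all upper bounds. Section~\ref{sec:pre} collects structural and counting lemmas. Theorems~\ref{thm:asym}, \ref{thm:linear} and \ref{thm:exact} are proved in Sections~\ref{sec:asym}, \ref{sec:linear} and \ref{sec:exact}. We end with open problems.

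\section{Constructions}\label{sec:cons}

A \emph{frame} consists of two binary trees $H_1,H_2$, called \emph{halves}, and a family of \emph{cells}. Each half has $h$ leaves, the $r$ leaves are the elements of $[r]$, and the two roots are regarded as siblings. The cells are pairwise disjoint, possibly empty sets $C_{\nu q}$ of finite measure, one for each node $\nu$ and each $q\in L_\nu$. The \emph{sides} and the \emph{parts} of the frame are
\[
S_\nu=\bigcup_{q\in L_\nu}C_{\nu q}\qquad\text{and}\qquad W_q=\bigcup_{\nu\ge q}C_{\nu q},
\]
and we put $W_\nu=\bigcup_{q\in L_\nu}W_q$. Two points are adjacent if they lie in the sides of two siblings.

We use two kinds of frames. In a \emph{finite frame} the cells are finite and each point has measure $1/\Delta$. In a \emph{pattern} the cells are half-open intervals, every side has measure $1$, and every part has measure $2-1/h$.

For $Q\subseteq[r]$, a \emph{$Q$-transversal} is an independent set consisting of one point of $W_q$ for each $q\in Q$. It \emph{lies under} $\nu$ if it is contained in $\bigcup_{\kappa\le\nu}S_\kappa$. Let $Z(Q,X)$ be the product measure of the set of $Q$-transversals that avoid $X$. For distinct $p,q\in[r]$ there is a unique node $\nu$ with $p\in L_\nu$ and $q\in L_{\bar\nu}$. We set
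\[
Z_q(X)=Z([r]\setminus\{q\},X),\qquad K(p,q)=Z([r]\setminus\{p,q\},S_\nu\cup S_{\bar\nu}).
\]

\begin{lm}\label{lm:forced}
The following hold in every frame.
\begin{enumerate}
\item Every $L_\nu$-transversal meets $S_\kappa$ for some $\kappa\ge\nu$. In particular, there is no $[r]$-transversal.
\item If $q\in L_\nu$, then every $([r]\setminus\{q\})$-transversal meets $S_{\bar\nu}$.
\end{enumerate}
\end{lm}
\begin{proof}
Part~1 is clear for a leaf. Otherwise the transversal avoids the side of some child of $\nu$, and we apply induction to that child. An $[r]$-transversal would therefore meet both root sides, which is impossible. For Part~2 we use induction from the root downwards. For each $\kappa>\nu$ the transversal meets $S_{\bar\kappa}$ and so avoids $S_\kappa$. Now apply Part~1 to $\bar\nu$.
\end{proof}

The comb below is the building block of Szab\'o and Tardos \cite{ST}, whose graph has one comb in each half. Our extremal graphs have two.

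\begin{cons}\label{cons:comb}
Let $0<d\le1/h$. A \emph{comb} with $m$ leaves $q_1,\dots,q_m$ has nodes $\nu_1=q_1$ and $\nu_2,\dots,\nu_m$, where $\nu_j$ has children $\nu_{j-1}$ and $q_j$. We call $q_1$ its \emph{hub}. The side of each leaf has measure $1$. For $j\ge2$, the side $S_{\nu_j}$ consists of measure $1-d$ in $W_{q_j}$ and measure $d$ in $W_{q_1}$.

A \emph{double comb} is a half formed by joining a comb with $k$ leaves and a comb with $l$ leaves under a new root. The root side consists of measure $1-kd$ in the hub part of the first comb and measure $1-ld$ in the hub part of the second. All parts then have measure $2-d$.
\end{cons}

Consider transversals lying under the top node $\nu_m$ of a comb. If $q_j$ with $j\ge3$ uses its own side $S_{q_j}$, then so does $q_{j-1}$. Hence the $\{q_2,\dots,q_m\}$-transversals avoiding $S_{\nu_m}$ have measure $1$. In a $\{q_1,\dots,q_m\}$-transversal, the leaves $q_j$ with $j\ge2$ that use $S_{\nu_j}$ form a final segment, of length $i$ say. The points available to the hub have measure $(i+1)d$ if $i<m-1$, and $md+(1-d)$ if $i=m-1$. So these transversals have measure
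\[
\sum_{i=0}^{m-1}(i+1)d(1-d)^i+(1-d)^m=\zeta_m .
\]
Together with Lemma~\ref{lm:forced}, this gives the following fact.
\begin{itemize}
\item[$(*)$] Let $q$ be one hub of a double comb, and let the other comb have $m$ leaves. Then the transversals of the $h-1$ leaves other than $q$ that avoid the root side have measure $\zeta_m$.
\end{itemize}

The next proposition is the upper bound in Theorem~\ref{thm:exact}.

\begin{prop}\label{prop:exact}
If $r\ge4$ is even and $t/n$ is small enough, then $f_r(n,t)\le g_r(2-n/\Delta)s\Delta^{r-1}$.
\end{prop}
\begin{proof}
Let $d=2-n/\Delta$, so that $s=(1-hd)\Delta$. Take the finite frame with two double combs as halves. Its parts have $n$ vertices, its root sides have $\Delta+s$ vertices, and its other sides have $\Delta$ vertices. The root side of $H_i$ consists of two cells $A_i$ and $B_i$, of sizes $(1-kd)\Delta$ and $(1-ld)\Delta$. Split $A_i$ into $A_i'$ and $A_i''$ with $|A_i'|=|B_i|$ and $|A_i''|=(l-k)d\Delta$. Delete an $s$-regular bipartite graph between $A_1'$ and $B_2$, another between $B_1$ and $A_2'$, and, if $l>k$, a third between $A_1''$ and $A_2''$. The resulting graph is $\Delta$-regular.

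By Lemma~\ref{lm:forced}, every IT meets both root sides. The deleted edges at any vertex all go to one part, so an IT has exactly one vertex in each root side. By $(*)$, the number of ITs is
\[
s\Delta^{r-2}\big(2|B_1|\zeta_k\zeta_l+|A_1''|\zeta_l^2\big)=g_r(d)s\Delta^{r-1}.\qedhere
\]
\end{proof}

In general we allow three operations on a pattern. We may change the size of $S_\nu$ by $y_\nu$ vertices, add a vertex to part $q_j$ with neighborhood $X_j$, and delete about $\pi_{pq}\Delta$ edges between parts $p$ and $q$.

\begin{defn}\label{def:pert}
A \emph{perturbation of excess $s$} consists of a pattern, an integer $y_\nu$ for each node, a finite list of pairs $(q_j,X_j)$ with $q_j\in[r]$ and $\|X_j\|\le1$, and reals $\pi_{pq}=\pi_{qp}\ge0$ for distinct $p,q\in[r]$. These must satisfy
\begin{align}
\sum_{\nu\in H_i}y_\nu+|\{j:q_j\in H_i\}|&=s &&\text{for }i=1,2,\label{eq:P1}\\
\sum_{q\in L_{\bar\nu}}\pi_{pq}&\ge\int_{C_{\nu p}}\Big(y_{\bar\nu}+\sum_j\one_{X_j}\Big)^+&&\text{for every cell }C_{\nu p}.\label{eq:P2}
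\end{align}
Its \emph{cost} is $\sum_{\{p,q\}}\pi_{pq}K(p,q)+\sum_jZ_{q_j}(X_j)$. Let $\gamma_r(s)$ be the infimum of the costs of all perturbations of excess $s$, and let $c_r=\inf_{s\ge1}\gamma_r(s)/s$.
\end{defn}

Condition \eqref{eq:P1} gives each half the right number of vertices, and \eqref{eq:P2} says that enough edges are deleted to restore the degree bound. Multiplying $y$ and $\pi$ by $N$ and repeating the list $N$ times multiplies both the excess and the cost by $N$. Adding a pair $(q,\emptyset)$ in each half raises the excess by one at bounded cost. Therefore
\begin{equation}\label{eq:limit}
\gamma_r(s)\le s\gamma_r(1)\qquad\text{and}\qquad\lim_{s\to\infty}\gamma_r(s)/s=c_r .
\end{equation}

\begin{prop}\label{prop:realize}
Fix a perturbation of excess $s_0$ and cost $\gamma$. If $s=Ns_0+s_1=o(n)$ with $N\ge1$ and $0\le s_1<s_0$, then $f_r(n,t)\le(N\gamma+O(s_1)+o(s))\Delta^{r-1}$.
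\end{prop}
\begin{proof}
We may assume that $X_j\cap W_{q_j}=\emptyset$. We may also assume that $\pi_{pq}=0$ whenever $C_{\nu p}$ and $C_{\bar\nu q}$ are both empty. Put $N$ \emph{extra} vertices in $V_{q_j}$ for each $j$, and $s_1$ isolated extra vertices in each half.

We arrange the other vertices into a finite frame whose side at $\nu$ has $\Delta+Ny_\nu$ vertices. Each empty cell of the pattern receives $\lceil\sqrt{sn}\rceil$ vertices, and each nonempty cell $C$ receives $(\|C\|+o(1))\Delta$. To see that this is possible, consider the bipartite graph between the sides and the parts of a half whose edges are the nonempty cells. It is connected, since a component with $i$ parts has $i(2-1/h)$ sides, forcing $i=h$. Fix the sizes of the cells outside a spanning tree and solve for the others. The solution exists and is integral, because by \eqref{eq:P1} the prescribed side sizes and part sizes have the same sum.

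Choose vertex sets $X_j'$ so that every atom $Y$ generated by the cells and the sets $X_j$ is represented by $(\|Y\|+o(1))\Delta$ vertices. Join the $N$ extra vertices of index $j$ to $X_j'$. A vertex $u$ in the side at $\nu$ now has degree $\Delta+N(y_{\bar\nu}+\sum_j\one_{X_j'}(u))$. Call $(\deg u-\Delta)^+$ its \emph{surplus}.

Give every vertex of the cell indexed by $(\nu,p)$ an integer quota towards each $q\in L_{\bar\nu}$, so that the quotas towards $q$ sum to $\lfloor N\pi_{pq}\Delta\rfloor$. By \eqref{eq:P2} we can do this so that the quotas cover all but $o(sn)$ of the total surplus. We can also keep them $O(s)$ in cells of linear size and $O(\sqrt{sn})$ in the others. For each pair $p,q$, repeatedly delete an edge between the two corresponding cells whose ends both have quota left for this pair. When the process stops, all edges between vertices with quota left have been deleted. So only $O(\sqrt{sn})$ such vertices lie in a cell of linear size, and the unused quota, which is the same in both cells, is $o(sn)$. Finally, delete $o(sn)$ further edges to bring all degrees, including those of the extra vertices, down to at most $\Delta$.

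The final deletions create $o(sn^{r-1})$ ITs. By Lemma~\ref{lm:forced}, every other IT contains an extra vertex or an edge deleted earlier. There are $O(s)$ extra vertices and $O(sn)$ such edges, with $o(n)$ of them at any vertex. Hence $o(sn^{r-1})$ ITs contain two of these objects. Among the remaining ITs, an extra vertex of index $j$ lies in at most $(Z_{q_j}(X_j)+o(1))\Delta^{r-1}$, and a deleted edge between $V_p$ and $V_q$ lies in at most $(K(p,q)+o(1))\Delta^{r-2}$. The isolated vertices contribute $O(s_1n^{r-1})$. Summing proves the proposition.
\end{proof}

The upper bound in Theorem~\ref{thm:linear} uses an extra vertex to move the excess of one half into the other.

\begin{prop}\label{prop:upper}
For all $s\ge1$ we have $\gamma_r(s)/s\le(2+2/h)\,\zeta_l(1/h)\le r/8+4$.
\end{prop}
\begin{proof}
By \eqref{eq:limit} we may take $s=1$. Let $d=1/h$. Let $H_1$ be a comb with $h$ leaves, labeled as in Construction~\ref{cons:comb}, and let $H_2$ be a double comb with root $o$. Put $y_{\nu_h}=2$ and $y_{q_h}=-1$, and take the single pair $(q,S_{\nu_{h-1}})$, where $q$ is a hub of $H_2$. Put $\pi_{q_1p}=2\|C_{op}\|$ for the two hubs $p$ of $H_2$, and let all other variables be zero. Then \eqref{eq:P1} and \eqref{eq:P2} hold.

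By $(*)$ we have $K(q_1,p)\le\zeta_l$. A transversal of $H_1$ avoiding $S_{\nu_{h-1}}$ uses $S_{q_j}$ for $2\le j<h$, and uses the root side in part $q_1$. So these transversals have measure $d(2-d)$, and $Z_q(S_{\nu_{h-1}})\le2d\zeta_l$. The cost is therefore at most $(2+2d)\zeta_l$. Finally, $\zeta_l\le1+\binom l2/h\le1+h/8$.
\end{proof}

\section{Preliminaries}\label{sec:pre}

We need the following consequence of the stability lemma of Tang and Zhao.

\begin{lm}[{\cite[Lemma 4.1]{TZ}}]\label{lm:stab}
For $r\ge3$ and $0<\eps\le1/6$ there is $\delta>0$ such that the following holds for large $n$. Suppose that $G\in\mathcal G_r(n)$ has $\Delta(G)\le\frac{rn}{2r-2}$ and at most $\delta n^r$ ITs. Then there is an $r$-partite graph $G'$ with parts $V_q'\subseteq V_q$ of size at least $(1-\eps)n$ such that:
\begin{enumerate}
\item the symmetric difference of $G'$ and $G[V(G')]$ has maximum degree at most $\eps n$;
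\item $G'$ is a disjoint union of $r-1$ complete bipartite graphs, whose classes $A_i,B_i$ have size $\frac{rn}{2r-2}\pm\eps n$;
\item any choice of one edge from each of these graphs becomes a spanning tree on $[r]$ when every part is contracted to a vertex.
\end{enumerate}
\end{lm}

The next lemma is a version of the recursive description in \cite{HW}. We include a short proof.

\begin{lm}\label{lm:tree}
Let $P_i,Q_i\subseteq[r]$ be nonempty for $i\in[r-1]$. Suppose that the edges $p_iq_i$ form a spanning tree on $[r]$ for all choices of $p_i\in P_i$ and $q_i\in Q_i$. Then there is a binary tree with leaf set $[r]$ whose sibling pairs can be labeled $(a_i,b_i)$ so that $P_i\subseteq L_{a_i}$ and $Q_i\subseteq L_{b_i}$.
\end{lm}
\begin{proof}
We use induction on $r$, which here may have either parity. The case $r=1$ is trivial. For $r\ge2$, each singleton $\{q\}$ occurs among the given sets, since otherwise some choice isolates $q$. As there are only $r-1$ pairs, some pair consists of two singletons $\{p\}$ and $\{q\}$. Discard this pair and identify $p$ with $q$. The hypothesis is preserved. In the tree given by induction, attach $p$ and $q$ as children of the identified leaf.
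\end{proof}

We turn to counting. For $q\in L_\nu$, call an $(L_\nu\setminus\{q\})$-transversal \emph{simple} if it has exactly one point in $S_\kappa\cup S_{\bar\kappa}$ for each $\kappa<\nu$. There are $h_\nu-1$ such sibling pairs, so it has no other points. The following is a counting form of \cite[Lemma 2.1]{HS}.

\begin{lm}\label{lm:simple}
Suppose that all non-root sides of a frame have measure at most $1$, and let $q\in L_\nu$. The simple $(L_\nu\setminus\{q\})$-transversals avoiding $X$ have measure at least $\prod_{\kappa<\nu}\|S_\kappa\setminus X\|$.
\end{lm}
\begin{proof}
This is trivial for a leaf. Otherwise let $a,b$ be the children of $\nu$, with $q\in L_a$. Choose a point of $S_b\setminus X$, lying in $W_p$ say, and apply induction to $(a,q)$ and $(b,p)$.
\end{proof}

In a pattern, choose a point in the root side of the half not containing $q$, and apply the lemma to both roots. This gives
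\begin{equation}\label{eq:base}
Z_q(X)\ge\prod_\kappa\|S_\kappa\setminus X\|\ge1-\|X\| .
\end{equation}

The next lemma shows that no subtree has fewer transversals than a comb. Put $\sigma_m=\sum_{j=0}^{m-1}(1-d)^j$.

\begin{lm}\label{lm:branch}
Let $0<d<1$. Suppose that all parts of a frame have measure at most $2-d$ and all non-root sides have measure at most $1$. Given $\nu$ and $X$, let $m=h_\nu$ and $\delta=2m-\|W_\nu\setminus X\|$. Then $Z(L_\nu,X)\ge2-\delta$. If $\delta\le2$, then also
\[
Z(L_\nu,X)\ge\Phi_m(\delta):=\zeta_m+(1-\delta)\sigma_m .
\]
\end{lm}
\begin{proof}
We use induction on $m$. For $m=1$ both bounds are equalities, and we may assume $\delta\le2$. Let $a,b$ be the children of $\nu$, with corresponding values $\delta_a+\delta_b=\delta$. Put $u_a=1-\delta_a$ and $u_b=1-\delta_b$. By symmetry we may assume $0\le u_b\le1$.

Let $A=Z(L_a,X)$ and $A'=Z(L_a,X\cup S_a)$, and define $B,B'$ in the same way. By induction $A\ge A'\ge u_a^+$ and $B\ge B'\ge u_b$. The only edges between $W_a$ and $W_b$ join $S_a$ to $S_b$. Hence, whenever $\alpha\le A$ and $u_b\le\beta\le B$,
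\begin{equation}\label{eq:rec}
Z(L_\nu,X)=(A-A')B'+A'B\ge Au_b+A'(B-u_b)\ge\alpha u_b+u_a^+(\beta-u_b).
\end{equation}
Taking $\alpha=1+u_a$ and $\beta=1+u_b$ gives $Z(L_\nu,X)\ge u_a+u_b=2-\delta$.

For the second bound, let $i=h_a$, $j=h_b$ and $\rho=1-d$. Write $\delta_a=id+x$ and $\delta_b=jd+y$, where $x,y\ge0$. Take $\alpha=\Phi_i(\delta_a)$ and $\beta=\Phi_j(\delta_b)\ge u_b$. Summing the series gives $\Phi_i(id+x)=1-i+(1+\rho-x)\sigma_i$ and $\sigma_{i+j}=\sigma_i+\sigma_j-d\sigma_i\sigma_j$. Expanding, we obtain
\begin{align*}
\alpha u_b+u_a(\beta-u_b)-\Phi_{i+j}(\delta)={}&(1+\rho)d(i-\sigma_i)(j-\sigma_j)+xy(\sigma_i+\sigma_j-1)\\
&+x(j-\sigma_j)(\rho+d\sigma_i)+y(i-\sigma_i)(\rho+d\sigma_j).
\end{align*}
Every term on the right is nonnegative, since $1\le\sigma_i\le i$ and $1\le\sigma_j\le j$. Now \eqref{eq:rec} completes the proof.
\end{proof}

For the rest of this section we work in a pattern, with $d=1/h$. Taking $X=\bigcup_{\kappa>\nu}S_\kappa$ gives $\delta=1$. So the $L_\nu$-transversals lying under $\nu$ have measure at least $\zeta_{h_\nu}\ge1$. Given $p\in L_\nu$ and $q\in L_{\bar\nu}$, combine simple transversals of $L_\nu\setminus\{p\}$ and $L_{\bar\nu}\setminus\{q\}$ with an $L_{\bar\kappa}$-transversal under $\bar\kappa$ for each $\kappa>\nu$. This shows that
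\begin{equation}\label{eq:K}
K(p,q)\ge1,\qquad\text{and}\qquad K(p,q)\ge\zeta_h\ \text{ if $p$ and $q$ lie in the same half.}
\end{equation}

Fix a node $c$. For $b<c$, let $E_b=W_b\cap\bigcup_{b<\kappa\le c}S_\kappa$. The \emph{blocks} of an internal node $\nu\le c$ are its two children and the nodes $\bar\kappa$ with $\nu\le\kappa<c$. Their leaf sets partition $L_c$. Let $\mathcal A_\nu$ be the family of sets formed by choosing, for each block $b$, a point of $E_b$ and a simple transversal of the other leaves of $b$.

\begin{lm}\label{lm:families}
We have $\|E_b\|\ge(h_c-h_b)/h$. The $\mathcal A_\nu$ are pairwise disjoint families of $L_c$-transversals lying under $c$. The members of $\mathcal A_\nu$ that avoid $X$ have measure at least
\[
\prod_{b\text{ a block of }\nu}\Big(\|E_b\setminus X\|\prod_{\kappa<b}\|S_\kappa\setminus X\|\Big).
\]
\end{lm}
\begin{proof}
There are $2(h_c-h_b)$ nodes $\kappa\le c$ with $\kappa\not\le b$. Their sides lie in $E_b\cup(W_c\setminus W_b)$, and $\|W_c\setminus W_b\|=(2-1/h)(h_c-h_b)$. This proves the first claim. The members of $\mathcal A_\nu$ are independent because they avoid $S_b$ for every block $b$. The bound on their measure follows from Lemma~\ref{lm:simple}.

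Given $\nu\ne\nu'$, we may assume that $\nu$ is not an ancestor of $\nu'$. Then $\nu\le b$ for a block $b$ of $\nu'$. So every member of $\mathcal A_{\nu'}$ meets the side of a child of $\nu$, whereas no member of $\mathcal A_\nu$ does.
\end{proof}

\begin{lm}\label{lm:positive}
If $\|X\|\le1$ and $\|S_{\bar\kappa}\setminus X\|>0$ for all $\kappa\ge q$, then $Z_q(X)>0$.
\end{lm}
\begin{proof}
By \eqref{eq:base} we may assume that $X$ is a side $S_a$. The leaf sets of the nodes $c=\bar\kappa$ with $\kappa\ge q$ partition $[r]\setminus\{q\}$, and there are no edges between transversals lying under two of these nodes. So it suffices to find, under each such $c$, a positive measure of $L_c$-transversals avoiding $S_a$. By hypothesis $a\ne c$, and there is nothing to avoid unless $a<c$. In that case use $\mathcal A_\nu$, where $\nu$ is the parent of $a$.
\end{proof}

Our last tool is a form of weak duality. For a function $w$ on a pattern we write $w(X)=\int_Xw$.

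\begin{lm}\label{lm:dual}
Let $\gamma>0$, and let $w\ge0$ be constant on cells, with $w(S_\nu)=1$ for all $\nu$. Suppose that $Z_q(X)\ge\gamma(1-w(X))$ for all $q$ and all $X$ with $\|X\|\le1$. Then every perturbation of excess $s$ on this pattern costs at least $\gamma s$.
\end{lm}
\begin{proof}
Let $w_{\nu p}$ be the value of $w$ on $C_{\nu p}$, taken to be $0$ if the cell is empty. Let $q\in L_{\bar\nu}$. By Lemma~\ref{lm:forced} we have $Z_q(S_\nu\setminus C_{\nu p})=\|C_{\nu p}\|K(p,q)$, and so $K(p,q)\ge\gamma w_{\nu p}$. By symmetry $K(p,q)\ge\frac\gamma2(w_{\nu p}+w_{\bar\nu q})$. Now \eqref{eq:P2} gives
\[
\sum_{\{p,q\}}\pi_{pq}K(p,q)\ge\frac\gamma2\Big(\sum_\nu y_\nu+\sum_jw(X_j)\Big).
\]
Since $Z_{q_j}(X_j)\ge0$, we also have $Z_{q_j}(X_j)\ge\frac\gamma2(1-w(X_j))$. Add these inequalities and use \eqref{eq:P1}.
\end{proof}

By \eqref{eq:base} we may always take $w=1$ and $\gamma=1$. Thus $\gamma_r(s)\ge s$ and $c_r\ge1$.

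\section{Proof of Theorem~\ref{thm:asym}}\label{sec:asym}

We first assign as many vertices as possible to the sides of a frame. A similar assignment appears in the proof of the blow-up theorem in \cite{TZ}.

Suppose that $R\subseteq V(G)$ and that $F$ is a finite frame with parts $V_q\setminus R$, cells $C^F_{\nu q}$ and sides $S^F_\nu$. A \emph{missing edge} is an edge of $F$ that is not in $G$. A \emph{cross edge} is an edge of $G-R$ that is not in $F$. Suppose also that the cell measures of $F$ converge to those of a pattern $P$. We then divide each nonempty cell $C_{\nu q}$ of $P$ into equal intervals, one for each vertex of $C^F_{\nu q}$. For $v\in R$, let $X_v$ be the union of the intervals of the neighbors of $v$, with measure $o(1)$ removed if needed so that $\|X_v\|\le1$. The quantities $K$ and $Z_q$ below refer to $P$.

\begin{lm}\label{lm:frame}
Consider a sequence of graphs $G\in\mathcal G_r(n)$ with $\Delta(G)\le\Delta$ and $o(n^r)$ ITs, where $1\le t=o(n)$. There are a subsequence and a pattern $P$ with the following property. For each fixed $0<\eta<1/10$ and large $n$, there are a set $R$ and a finite frame $F$, with parts $V_q\setminus R$ and the same halves as $P$, such that:
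\begin{enumerate}
\item $\|C^F_{\nu q}\|=\|C_{\nu q}\|+o(1)$ for all cells. There are $o(n^2)$ missing edges and cross edges, and every vertex lies in at most $2\eta\Delta$ of each kind.
\item Every missing edge between $V_p$ and $V_q$ lies in at least $(1-O(\eta))K(p,q)\Delta^{r-2}$ ITs of $G-R$ that contain no other missing edge. The implied constant depends only on $r$.
\item Every $v\in R\cap V_q$ lies in at least $(Z_q(X_v)-o(1))\Delta^{r-1}$ ITs that contain no other vertex of $R$. Moreover, $Z_q(X_v)\ge c$ for a constant $c=c(P,\eta)>0$.
\end{enumerate}
\end{lm}
\begin{proof}
Apply Lemma~\ref{lm:stab} with $\eps\to0$ slowly, and apply Lemma~\ref{lm:tree} to the sets of parts met by $A_i$ and $B_i$. The classes of $G'$ become sets $S'_\nu\subseteq\bigcup_{q\in L_\nu}V_q$, indexed by the non-root nodes of a binary tree. Pass to a subsequence on which the tree is fixed and all ratios $|S'_\nu\cap V_q|/\Delta$ converge. In the limit each class has measure $1$ and each part has measure $2-1/h$. A child $a$ of the root satisfies $2h_a-1=h_a(2-1/h)$, so $h_a=h$. Deleting the root therefore gives a pattern $P$.

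Put $v\in V_q$ into $C^F_{\nu q}$ if $\nu\ge q$ and $v$ has at most $\eta\Delta$ nonneighbors in $S'_{\bar\nu}$. By the degree bound there is at most one such $\nu$, and $v$ then has at most $(\eta+o(1))\Delta$ neighbors outside $S'_{\bar\nu}$. Let $R$ consist of the unassigned vertices. For large $n$ we have $S'_\nu\subseteq S^F_\nu$, and only $o(n)$ vertices lie outside $G'$. Part~1 follows.

Let $uv$ be a missing edge between $C^F_{\nu p}$ and $C^F_{\bar\nu q}$. It extends in $(K(p,q)+o(1))\Delta^{r-2}$ ways to a set with one vertex in each part that spans no other edge of $F$. By Part~1, only $O(\eta\Delta^{r-2})$ of these sets contain a cross edge. Since $K(p,q)\ge1$, Part~2 follows.

The first claim of Part~3 holds because there are $o(n^2)$ cross edges. For the second, the definition of $R$ gives $\|S_{\bar\kappa}\setminus X_v\|\ge\eta/2$ for all $\kappa\ge q$. Now $Z_q(X)$ is a polynomial in the measures $\|X\cap C_{\nu p}\|$, so Lemma~\ref{lm:positive} and compactness give the constant $c$.
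\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
It suffices to prove the formula along some subsequence of any given sequence. So we may assume that $s$ is constant or tends to infinity. If $s$ is constant, Proposition~\ref{prop:realize} with $s_0=s$ gives $f_r(n,t)\le(\gamma_r(s)+o(1))\Delta^{r-1}$. If $s\to\infty$, apply it to perturbations whose ratio of cost to excess is close to $c_r$. This gives $f_r(n,t)\le(c_r+o(1))s\Delta^{r-1}\le(1+o(1))\gamma_r(s)\Delta^{r-1}$.

For the lower bound, let $G$ have exactly $f_r(n,t)=o(n^r)$ ITs, and apply Lemma~\ref{lm:frame}. We define a perturbation on $P$. Let $y_\nu=|S^F_\nu|-\Delta$, and list the pair $(q,X_v)$ for each $q$ and each $v\in R\cap V_q$. Each half has $hn$ vertices and $2h-1$ sides, so \eqref{eq:P1} holds. By the degree bound, a vertex $u\in S^F_\nu$ lies in at least $(y_{\bar\nu}+\deg(u,R))^+$ missing edges. Let $m_{pq}$ be the number of missing edges between $V_p$ and $V_q$. The interval of each vertex has length $(1+o(1))/\Delta$, so \eqref{eq:P2} holds with $\pi_{pq}=(1+\eta)m_{pq}/\Delta$.

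The families of ITs in Parts~2 and~3 of Lemma~\ref{lm:frame} are pairwise disjoint. Their total size is at least $(1-O(\eta))\Delta^{r-1}$ times the cost of this perturbation. Hence $f_r(n,t)\ge(1-O(\eta))\gamma_r(s)\Delta^{r-1}$, and we let $\eta\to0$.

By \eqref{eq:limit}, it remains to show that $c_r$ is algebraic and computable. Relax Definition~\ref{def:pert} as follows. Take $s=1$, allow real $y_\nu$, give each pair a real multiplicity $x_j\ge0$, and replace the right side of \eqref{eq:P2} by $y_{\bar\nu}\|C_{\nu p}\|+\sum_jx_j\|X_j\cap C_{\nu p}\|$. Dividing a perturbation by its excess gives a solution of the relaxation.

Conversely, multiply a solution by a large $s$ and round, keeping \eqref{eq:P1}. Only the measures of the sets $X_j\cap C$ affect the cost, so we may lay these sets end to end cyclically around each cell $C$. Then $\sum_j\one_{X_j}$ varies by at most $1$ on $C$, and \eqref{eq:P2} holds after each $\pi_{pq}$ is increased by $O(1)$. So the infimum of the relaxation is $c_r$.

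Each pair enters the relaxation through a vector whose dimension depends only on $r$. By Carath\'eodory's theorem, boundedly many pairs suffice. There are finitely many choices of the halves, and for each of them we minimize a rational polynomial subject to finitely many rational polynomial inequalities. The claim follows from the Tarski--Seidenberg theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:linear} (lower bound)}\label{sec:linear}

We already know that $\gamma_r(s)\ge s$, so assume $h\ge140$. Fix a pattern. We construct a function $w$ satisfying Lemma~\ref{lm:dual} with $\gamma=10^{-8}h$. The factor $h$ will come from the $h-1$ disjoint families $\mathcal A_\nu$ in a half.

In this section, blocks and the sets $E_b$ are taken with $c$ the root of the relevant half. Thus $\|E_b\|\ge1-h_b/h$. For a leaf $p$ and an internal node $\nu$ of the same half, let $b(p,\nu)$ be the block of $\nu$ whose leaf set contains $p$. Call $\nu$ \emph{bad} if two of its blocks together miss fewer than $h/400$ leaves of the half, and \emph{good} otherwise.

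\begin{lm}\label{lm:bad}
A half has at most $h/100+1$ bad nodes.
\end{lm}
\begin{proof}
Let $\theta=h/400$. Number the leaves $1,\dots,h$ so that every $L_b$ is an interval. Identify $i\in[h-1]$ with the lowest common ancestor of the leaves $i$ and $i+1$. This is a bijection onto the internal nodes, and each block of $i$ lies in $[1,i]$ or in $[i+1,h]$. If $i\in[\theta,h-\theta]$ is bad, then each of these two intervals contains a block missing fewer than $\theta$ of its leaves.

Suppose that $i,i'\in[\theta,h-\theta]$ are bad and $i'-i\ge2\theta$. The right block of $i$ and the left block of $i'$ then intersect. The former contains a leaf greater than $i'$, and the latter contains a leaf at most $i$. So neither contains the other, which is impossible in a tree. Hence there are at most $4\theta+1$ bad nodes.
\end{proof}

\begin{lm}\label{lm:omega}
On the leaves of each half there is a function $\omega$ with values in $[0,h/10]$ and average at least $h/50$ such that, for every leaf $p$ and every $X$ with $\|X\|\le1$,
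\[
\sum_{\nu\text{ good}}\|E_{b(p,\nu)}\setminus X\|\ge\frac{\omega(p)}{20}.
\]
\end{lm}
\begin{proof}
For $j\in[h-1]$, let $b_j(p)$ be the highest node $b\ge p$ with $h_b\le j$. A non-root node $b\ge p$ equals $b_j(p)$ for exactly $h_{\bar b}$ values of $j$. It also equals $b(p,\nu)$ for exactly $h_{\bar b}$ nodes $\nu$, namely its parent and the internal nodes $\nu\le\bar b$. So for each $p$ there is a bijection $j\mapsto\nu$ with $b_j(p)=b(p,\nu)$.

For $1\le j\le h/10$ put $j'=j+\lfloor0.6h\rfloor$, so that $0.6h<j'\le0.7h$. Say that $j$ is \emph{useful} for $p$ if $\|E_{b_j(p)}\cup E_{b_{j'}(p)}\|\ge1.05$. In that case $\|E_{b_j(p)}\setminus X\|+\|E_{b_{j'}(p)}\setminus X\|\ge1/20$. Let $u(p)$ be the number of useful $j$, and put $\omega(p)=(u(p)-h/100-1)^+$. Each bad node spoils at most one pair $(j,j')$, so the displayed inequality follows from Lemma~\ref{lm:bad}.

It remains to bound the average. Fix $j$. The nodes with more than $j'$ leaves form a path from the root. Let $a$ be either child of its last node. Then $b_{j'}(p)=a$ for all $p\in L_a$, and $\|E_a\|\ge0.3$. The leaf sets of the nodes $b=b_j(p)$ with $p\in L_a$ partition $L_a$, so at most one of the sets $W_b$ contains more than half of $E_a$. For each of the other nodes $b$ we have $\|E_b\cup E_a\|\ge0.9+0.15$. Considering both children $a$, we see that $j$ is useful for at least $0.6h-2j\ge0.4h$ leaves. The average of $\omega$ is therefore at least $0.4\lfloor h/10\rfloor-h/100-1\ge h/50$.
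\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear} (lower bound)]
We proceed in three steps.

\medskip\noindent\textbf{Step 1. A random choice of one point from each side.}
In a half, form the $h\times h$ matrix with a row $(\|C_{\nu q}\|)_q$ for each internal node $\nu$ and one more row with all entries $1/h$. Here $\|C_{\nu q}\|=0$ for $q\notin L_\nu$. This matrix is doubly stochastic. By Birkhoff's theorem it is the expectation of a random permutation matrix. Let $\tau$ be the leaf matched to the additional row. For each internal node $\nu$, choose a uniform point of $C_{\nu q}$, where $q$ is the leaf matched to $\nu$. Also choose a uniform point in the side of each leaf.

Do this independently in the two halves, obtaining leaves $\tau_1,\tau_2$ and a set $I$ of points. Each $\tau_i$ is uniform, and the point chosen in each side is uniform on that side. Let $\chi$ be the indicator of the event $I\cap X=\emptyset$. Then, for every node $\kappa$ and every non-root node $b$ of $H_2$,
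\begin{equation}\label{eq:chi}
\E\chi\le\|S_\kappa\setminus X\|\qquad\text{and}\qquad\E\big[\chi\one_{\tau_2\notin L_b}\big]\le\|E_b\setminus X\| .
\end{equation}
To see the second inequality, suppose that $\tau_2\notin L_b$. Then the $h_b$ leaves of $b$ are matched to internal nodes, while only $h_b-1$ internal nodes satisfy $\nu\le b$. Hence $I$ meets $E_b$, and $\chi\one_{\tau_2\notin L_b}\le|I\cap(E_b\setminus X)|$.

\medskip\noindent\textbf{Step 2. A lower bound for $Z_q(X)$.}
Let $\|X\|\le1$, and assume by symmetry that $q\in H_1$. For a good node $\nu$ of $H_2$, combine the members of $\mathcal A_\nu$ with the simple transversals of the leaves of $H_1$ other than $q$. By Lemmas~\ref{lm:simple} and~\ref{lm:families}, those avoiding $X$ have measure at least a product of factors $\|E_b\setminus X\|$ and $\|S_\kappa\setminus X\|$. List the factors as $f_1\le f_2\le\dots\le1$. The sets $E_b$ and $S_\kappa$ involved are pairwise disjoint, so
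\[
\sum_i(1-f_i)\le\sum_b\frac{h_b}h+\|X\|\le2 .
\]
For the same reason, and because $\nu$ is good, $f_1+f_2\ge1/400$. Hence $f_2\ge1/800$. For $i\ge3$ we have $\log f_i\ge-(1-f_i)/f_2$, and $\sum_{i\ge3}(1-f_i)\le f_1+f_2\le2f_2$. It follows that $\prod_if_i\ge f_1/(800e^2)$.

We claim that
\[
\E\big[\chi\,\|E_{b(\tau_2,\nu)}\setminus X\|\big]\le2f_1 .
\]
If $f_1$ comes from a side, this follows from the first inequality in \eqref{eq:chi}. If $f_1=\|E_b\setminus X\|$, then the event $\tau_2\in L_b$ contributes at most $f_1$, and so does its complement by the second inequality. Summing over the good nodes and using Lemma~\ref{lm:omega}, we get
\begin{equation}\label{eq:Zomega}
Z_q(X)\ge\frac{\E[\chi\,\omega(\tau_2)]}{32000\,e^2}.
\end{equation}

\medskip\noindent\textbf{Step 3. The weights.}
Let $\P'$ be the probability measure with density $\prod_{i=1}^2\omega(\tau_i)/\E\omega(\tau_i)$ with respect to the original one. Define $w$ by $w(Y)=\E'|I\cap Y|$. Then $w$ is constant on cells and $w(S_\nu)=1$ for every $\nu$. By Lemma~\ref{lm:omega} the density is at most $250\,\omega(\tau_2)/h$. Hence
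\[
1-w(X)\le\P'(I\cap X=\emptyset)\le\frac{250}h\,\E[\chi\,\omega(\tau_2)].
\]
With \eqref{eq:Zomega} this gives $Z_q(X)\ge10^{-8}h\,(1-w(X))$. Lemma~\ref{lm:dual} now yields $\gamma_r(s)\ge10^{-8}hs\ge10^{-9}rs$.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact} (lower bound)}\label{sec:exact}

Let $2\le h\le6$, and let $d$ be close to $1/h$. Put $\mu=g_r(d)/2$ and $\beta_m=1-(h-m)d$. For $1\le m\le l$ let $\lambda_m=\zeta_m\zeta_l-\zeta_l^2/2$. For $l<m<h$ define $\lambda_m$ by
\begin{equation}\label{eq:norm}
\beta_m\lambda_m+\beta_{h-m}\lambda_{h-m}=\mu .
\end{equation}
By the definition of $g_r$, equation \eqref{eq:norm} also holds for $m\in\{k,l\}$, and hence for all $1\le m<h$. At $d=1/h$ we have $\zeta_1=1$ and the following values, rounded to four decimals.
\[
\begin{array}{c|c|l|l}
h&\mu&\zeta_2,\dots,\zeta_h&\lambda_1,\dots,\lambda_{h-1}\\\hline
2&0.5&1.25&0.5\\
3&0.6564&1.2222,\ 1.5185&0.4753,\ 0.7469\\
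4&0.7051&1.1875,\ 1.4688,\ 1.7852&0.4824,\ 0.7051,\ 0.7793\\
5&0.8575&1.16,\ 1.416,\ 1.7232,\ 2.0509&0.4135,\ 0.6400,\ 1.0025,\ 0.9685\\
6&0.9390&1.1389,\ 1.3704,\ 1.6597,\ 1.9812,\ 2.3161&0.4314,\ 0.6217,\ 0.9390,\ 1.0976,\ 1.0405
\end{array}
\]
So for $d$ close to $1/h$ we have $0.4<\mu<1$, $\lambda_m>0.4$ and $\zeta_h>2\mu+0.2$. We also have
\begin{equation}\label{eq:pair}
\lambda_m+\lambda_{m'}\le\zeta_m\zeta_{m'}\qquad(1\le m,m'<h).
\end{equation}
Indeed, for $m,m'\le l$ the difference of the two sides is $(\zeta_l-\zeta_m)(\zeta_l-\zeta_{m'})\ge0$. For $m>l$ the table gives $\lambda_m-\lambda_l<\zeta_m-\zeta_l$, so replacing an index $l$ by $m$ preserves the inequality.

Define a weight function $w$ on any frame as follows. On non-root sides let $w=\mu$. If $o$ is a root with children $a$ and $b$, let $w=\lambda_{h_b}$ on $S_o\cap W_a$ and $w=\lambda_{h_a}$ on $S_o\cap W_b$.

\begin{lm}\label{lm:extra}
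There is $\eps_0>0$ such that in every pattern, with $d=1/h$, we have $Z_q(X)\ge(1+\eps_0)(\mu-w(X))$ whenever $\|X\|\le1$.
\end{lm}
\begin{proof}
We give the proof for $\eps_0=0$. Besides \eqref{eq:norm}, it uses only finitely many strict inequalities on $\mu$ and the $\lambda_m$. It therefore remains valid when these numbers are all multiplied by $1+\eps_0$ for a small $\eps_0>0$.

Let $o$ be the root of the half not containing $q$, and let $a,b$ be its children. Let $\xi$ be the measure of $X$ outside the two root sides. Put $x_a=\|(S_o\cap W_a)\setminus X\|\in[0,\beta_{h_b}]$, and define $x_b\in[0,\beta_{h_a}]$ in the same way. By \eqref{eq:norm},
\[
\mu-w(X)\le x_a\lambda_{h_b}+x_b\lambda_{h_a}-\mu\xi .
\]

Let $\phi_m(\xi)=\max\{1-\xi,\ \zeta_m-\sigma_m\xi\}$. Consider the transversals counted by $Z_q(X)$ whose only point in $S_o$ lies in $W_a$. Write $\xi=\xi'+\xi''$, where $\xi''$ is the contribution of $W_b$. Apply Lemma~\ref{lm:branch} to $b$ and $X\cup S_o$, and Lemma~\ref{lm:simple} to $a$ and to the other root. These transversals then have measure at least $x_a(1-\xi')\phi_{h_b}(\xi'')$. This is at least $x_a\phi_{h_b}(\xi)$, because $\zeta_m\le\sigma_m$ for $m\le h$. The same holds with $a$ and $b$ exchanged. So it suffices to show that
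\[
x_a\big(\phi_{h_b}(\xi)-\lambda_{h_b}\big)+x_b\big(\phi_{h_a}(\xi)-\lambda_{h_a}\big)+\mu\xi\ge0 .
\]

By linearity we need only check the extreme values of $x_a$ and $x_b$. If both are zero, the inequality is trivial. If both are maximal, they sum to $1$ and the left side is at least $(1-\mu)(1-\xi)\ge0$. It remains to check that
\begin{equation}\label{eq:corner}
\beta_m(\phi_m(\xi)-\lambda_m)+\mu\xi\ge0\qquad(1\le m<h,\ 0\le\xi\le1).
\end{equation}
If $\lambda_m<1$, this follows from $\phi_m(\xi)\ge\lambda_m(1-\xi)$ and $\beta_m\lambda_m<\mu$. Otherwise $(h,m)$ is $(5,3)$, $(6,4)$ or $(6,5)$. The left side of \eqref{eq:corner} is piecewise linear, with one break at $\xi_m=(\zeta_m-1)/(\sigma_m-1)$. It is positive at $0$ because $\zeta_m>\lambda_m$, and it increases beyond $\xi_m$ because $\mu>\beta_m$. Its value at $\xi_m$ is $(\mu-\beta_m)\xi_m-\beta_m(\lambda_m-1)$. In the three cases $\xi_m$ exceeds $0.288$, $0.313$ and $0.379$, and this value exceeds $0.07$, $0.02$ and $0.006$, respectively.
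\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact} (lower bound)]
Suppose that the theorem is false. By Proposition~\ref{prop:exact}, there is a sequence of graphs $G\in\mathcal G_r(n)$ with $1\le t=o(n)$ and $\Delta(G)\le\Delta$ that have fewer than $2\mu s\Delta^{r-1}$ ITs. Here $d=2-n/\Delta\to1/h$. Apply Lemma~\ref{lm:frame} with $\eta$ small in terms of $r$. Give $F$ the weights $w$ for this value of $d$. For a set $Y$ of vertices, let $w(Y)$ be the sum of the weights in $Y\setminus R$.

Let $y_\nu=|S^F_\nu|-\Delta=o(\Delta)$. For $u\in S^F_\nu$ put $z(u)=\Delta-\deg(u,S^F_{\bar\nu})-\deg(u,R)\ge0$, and let $z=\sum_uz(u)$. There are at most $z$ cross edges. The number of missing edges at $u$ is exactly
\begin{equation}\label{eq:miss}
y_{\bar\nu}+\deg(u,R)+z(u).
\end{equation}
Let $M$ be the number of missing edges between non-root sides, and put
\[
\Lambda=|R|\Delta+z+M .
\]
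This quantity is zero for the graph in Proposition~\ref{prop:exact}. We measure every error against it.

Summing \eqref{eq:miss} over a non-root side shows that $y_\nu=O(\Lambda/\Delta)$ for all non-root nodes $\nu$. So if a root has children $a$ and $b$, the number of vertices of its side in the parts of $a$ is
\[
h_an-(2h_a-1)\Delta+O(\Lambda/\Delta)=\beta_{h_b}\Delta+O(\Lambda/\Delta).
\]
By \eqref{eq:norm}, it follows that $w(S^F_\nu)=\mu\Delta+O(\Lambda/\Delta)$ for every node $\nu$. Multiply \eqref{eq:miss} by $w(u)$ and sum over $u$. Since $\sum_\nu y_\nu=2s-|R|$ and $y_\nu=o(\Delta)$, we obtain
\begin{equation}\label{eq:sum}
\sum_{uv\text{ missing}}\big(w(u)+w(v)\big)+\sum_{v\in R}\big(\mu\Delta-w(N(v))\big)\ge2\mu s\Delta+0.4z-o(\Lambda).
\end{equation}
We now count three disjoint families of ITs, in units of $\Delta^{r-2}$.

\medskip\noindent\textbf{ITs with one vertex in $R$.}
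By Lemma~\ref{lm:extra} and Part~3 of Lemma~\ref{lm:frame}, each $v\in R$ contributes at least $\mu\Delta-w(N(v))+c'\Delta$, where $c'>0$ does not depend on $n$.

\medskip\noindent\textbf{ITs of $G-R$ whose only missing edge joins non-root sides.}
By \eqref{eq:K} and Part~2 of Lemma~\ref{lm:frame}, each such missing edge $uv$ contributes at least $(1-O(\eta))\zeta_h\ge w(u)+w(v)+0.1$.

\medskip\noindent\textbf{ITs of $G-R$ whose only missing edge joins the root sides.}
Let $uv$ be such a missing edge. Delete $O(\Lambda/\Delta)$ vertices from the non-root sides of $F$, so that each has measure between $1-O(\Lambda/\Delta^2)$ and $1$. Let $a,b$ be the children of the root whose side contains $u$, with $u$ in a part of $a$. Apply Lemma~\ref{lm:simple} to $a$, and Lemma~\ref{lm:branch} to $b$ with $X$ the root side. The transversals of the other $h-1$ parts of this half that avoid the root side then have measure at least $\zeta_{h_b}-O(\Lambda/\Delta^2)$, while $w(u)=\lambda_{h_b}$. The same argument applies to $v$. By \eqref{eq:pair}, the pair $uv$ extends in at least
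\[
\big(w(u)+w(v)-O(\Lambda/\Delta^2)\big)\Delta^{r-2}
\]
ways to a set with one vertex in each part that spans no other edge of $F$. There are $o(\Delta^2)$ missing edges, so the error terms total $o(\Lambda)$ units.

Such a set is an IT of $G$ unless it contains a cross edge. A given cross edge meets at most $4\eta\Delta$ missing edges, and there are $o(\Delta^2)$ missing edges in all. So it lies in $O(\eta\Delta^{r-2})$ of these sets, and we lose $O(\eta z)$ units in total.

\medskip
Adding the three counts and using \eqref{eq:sum}, the number of ITs of $G$ is at least
\[
\big(2\mu s\Delta+c'|R|\Delta+0.1M+(0.4-O(\eta))z-o(\Lambda)\big)\Delta^{r-2}\ge2\mu s\Delta^{r-1}
\]
for large $n$. This is a contradiction. The listed values of $c_r$ are the numbers $g_r(1/h)$.
\end{proof}

\section{Concluding Remarks}\label{sec:cr}

For even $r\ge14$ our results describe the leading coefficient only through Definition~\ref{def:pert}, and we have no closed form for it. The formula of Theorem~\ref{thm:exact} does not extend to all $r$. For $r=32$ we have $\zeta_8(1/16)=2.275\ldots$, so Proposition~\ref{prop:upper} gives $c_{32}\le\frac{17}8\zeta_8<\zeta_8^2=g_{32}(1/16)$. The formula also fails for all large $r$, since $g_r(2/r)$ grows quadratically. It would be interesting to find the first $r$ for which it fails.

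As $h\to\infty$ we have $\zeta_l(1/h)/h\to\int_0^{1/2}xe^{-x}\,dx$. Proposition~\ref{prop:upper} therefore gives
\[
\limsup_{r\to\infty}\frac{c_r}r\le1-\frac3{2\sqrt e}=0.0902\ldots.
\]
We do not know whether $c_r/r$ converges.

\medskip
The constant $\eps$ in Theorem~\ref{thm:exact} comes from Lemma~\ref{lm:stab} and compactness, and we have not made it explicit. For $r=4$, the graph in Proposition~\ref{prop:exact} exists whenever $\Delta\ge n/2$. This suggests the following.

\begin{conj}
If $n/2\le\Delta<2n/3$, then every $G\in\mathcal G_4(n)$ with maximum degree at most $\Delta$ has at least $2(2n-3\Delta)(n-\Delta)\Delta^2$ independent transversals.
\end{conj}

At $n=2\Delta$ the bound is $2\Delta^4$. This is the four-part case of a conjecture of Buys, Kang and Ozeki \cite{BKO}, whose three-part case was proved in \cite{CHKW}.

\begin{thebibliography}{99}
\bibitem{BES} B. Bollob\'as, P. Erd\H{o}s and E. Szemer\'edi, On complete subgraphs of $r$-chromatic graphs, \emph{Discrete Math.} 13 (1975), 97--107.
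\bibitem{BKO} P. Buys, R. J. Kang and K. Ozeki, Reconfiguration of independent transversals, \emph{Random Structures Algorithms} 67 (2025), e70025.
\bibitem{CHKW} W. Cames van Batenburg, P. Haxell, R. J. Kang and R. Wdowinski, Supersaturation and reconfiguration diameter of independent transversals, arXiv:2611.21966.
\bibitem{E72} P. Erd\H{o}s, Problem 2, in \emph{Combinatorics (Proc. Conf. Combinatorial Math., Oxford, 1972)}, p.~353.
\bibitem{FX} C. Fang and R. Xu, On the minimum number of triangles in balanced tripartite graphs with large minimum degree, arXiv:2609.20590.
\bibitem{HS} P. Haxell and T. Szab\'o, Odd independent transversals are odd, \emph{Combin. Probab. Comput.} 15 (2006), 193--211.
\bibitem{HW} P. Haxell and R. Wdowinski, Constructing graphs with no independent transversals, \emph{Electron. J. Combin.} 31(2) (2024), P2.39.
\bibitem{Jin} G. Jin, The number of complete subgraphs of equi-partite graphs, \emph{Discrete Math.} 186 (1998), 157--165.
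\bibitem{ST} T. Szab\'o and G. Tardos, Extremal problems for transversals in graphs with bounded degree, \emph{Combinatorica} 26 (2006), 333--351.
\bibitem{TZ} Y. Tang and Y. Zhao, Number of independent transversals in multipartite graphs, arXiv:2504.03950.
\end{thebibliography}

\end{document}
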